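\documentclass{article}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\newcommand\Q{\mathbb{Q}}
\newcommand\Z{\mathbb{Z}}
\newcommand\F{\mathbb{F}}
\newcommand\C{\mathbb{C}}
\newcommand\T{\mathbb{T}}
\newcommand\A{\mathbb{A}}
\renewcommand\P{\mathbb{P}}
\renewcommand\O{\mathcal{O}}
\newcommand\K{\mathcal{K}}
\newcommand\D{\mathcal{D}}
\newcommand\Sh{\mathcal{S}}
\newcommand\Xbar{\overline{X}}
\newcommand\Kbar{\overline{K}}

\begin{document}

\begin{center}
{\bf\large Counting quartic K3 surfaces without nontrivial automorphisms}

\medskip
\begin{minipage}{4.5in}\small
For every prime power $q$, the proportion of smooth quartic surfaces over $\F_q$ with trivial geometric automorphism group lies between $c/\sqrt{\log q}$ and $C/\sqrt{\log q}$, where $c$ and $C$ are positive absolute constants. Outside a proportion of this order, the group is infinite cyclic.
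\end{minipage}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Throughout, $q$ is a power of a prime $p$, and $\ell$ is a prime. We write $\Xbar$ for the base change of a variety $X$ to an algebraic closure of its ground field, and $\Aut\Xbar$ for its group of automorphisms over that closure. The constants implied by $O$, $\ll$, $\gg$ and $\asymp$ are absolute unless a subscript says otherwise. Poonen's examples, together with results of Chang and of Matsumura and Monsky, give the following theorem, see [Po].

\begin{theorem}
Let $n\geq1$ and $d\geq3$, with $(n,d)\neq(1,3),(2,4)$. Over every field, some smooth hypersurface $X\subset\P^{n+1}$ of degree $d$ has $\Aut\Xbar=\{1\}$.
\end{theorem}

In these cases all automorphisms are linear. Their absence is then an open condition, and it holds for a proportion $1-O_{n,d}(1/q)$ of the hypersurfaces over $\F_q$. Plane cubics always have nontrivial automorphisms. For quartic surfaces, van Luijk [VL] proved the following.

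\begin{theorem}\label{vl}
Over every field of characteristic $0$, $2$, $3$ or $5$, some smooth quartic surface $X\subset\P^3$ has $\Aut\Xbar=\{1\}$.
\end{theorem}

His method needs a machine computation in each characteristic, which Abbott, Kedlaya and Roe [AKR] carried out for $p\leq19$. The resulting surfaces contain a line or a conic, so they lie on a hypersurface in the space of quartics. Vlachos [Vla] recently classified the Picard lattices of K3 surfaces with finite automorphism group in characteristic $p$, but his existence result excludes the ground field $\overline\F_p$.

Our main result determines the order of magnitude of the number of such quartics over every finite field.

\begin{theorem}\label{main}
There are constants $c,C>0$ such that for every prime power $q$ we have
$$
\frac{c}{\sqrt{\log q}}\ \leq\
\frac{\#\{\text{smooth quartics }X\subset\P^3_{\F_q}\text{ with }\Aut\Xbar=\{1\}\}}
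{\#\{\text{smooth quartics }X\subset\P^3_{\F_q}\}}
\ \leq\ \frac{C}{\sqrt{\log q}}.
$$
\end{theorem}

So the proportion is never zero, but it tends to $0$ rather than to $1$. The upper bound comes from a description of the typical group.

\begin{theorem}\label{typical}
All but a proportion $O(1/\sqrt{\log q})$ of the smooth quartics $X\subset\P^3_{\F_q}$ have $\Aut\Xbar\cong\Z$.
\end{theorem}

The lower bound comes from N\'eron--Severi lattices whose discriminant has the same order as $q$.

\begin{theorem}\label{eachd}
Suppose that $p\geq5$ and that $q$ is sufficiently large. Let $d\equiv6\pmod{16}$ be a squarefree integer with $q/8<d\leq q/4$ for which $x^2-dy^2=-2$ has an integral solution. Then there are $\gg q^{18}$ projectively inequivalent smooth quartics $X$ over $\F_q$ with $\NS(\Xbar)\cong\langle-2\rangle\oplus\langle2d\rangle$ and $\Aut\Xbar=\{1\}$.
\end{theorem}

Section \ref{idea} translates the problem into one about lattices, using Taelman's description of ordinary K3 surfaces [Ta]. Section \ref{sieve} sets up a sieve for Frobenius in the manner of Chavdarov [Ch] and Kowalski [Ko], uniformly in $p$. In sections \ref{poly} and \ref{disc} we construct and count examples. Section \ref{pell} shows that enough integers $d$ are available, and section \ref{proofs} completes the proofs.

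We do not obtain an asymptotic formula. That would seem to require counting the $D\equiv1\pmod8$ for which $x^2-Dy^2=-8$ is solvable, a question involving the odd parts of real quadratic class groups.

\section{The idea}\label{idea}

Put $K=W(\F_q)[1/p]$ and fix an embedding $\iota\colon\Kbar\to\C$. For a lattice $M$ we write $M_\ell=M\otimes\Z_\ell$. A \emph{pair} $(M,F)$ is an even unimodular lattice of signature $(3,19)$ with an endomorphism, subject to the following conditions.
\begin{itemize}
\item[(a)] The map $F/q$ is a semisimple isometry of $M_\Q$ whose eigenvalues have absolute value $1$.
\item[(b)] We have $M_p=M^0\oplus M^1\oplus M^2$, with summands of rank $1,20,1$ and $FM^s=q^sM^s$.
\item[(c)] The space $(M^0\oplus M^2)\otimes_\iota\C$ is the complexification of a positive definite real plane.
\end{itemize}
Through $\iota$, the decomposition in (b) defines a Hodge structure on $M$. Let $\NS(M,F)$ be the sublattice of vectors fixed by a power of $F/q$. Its rank is even, because the remaining eigenvalues are nonreal. A \emph{triple} $(M,F,\K)$ is a pair together with an $F$-stable chamber $\K$ for the $(-2)$-vectors of $\NS(M,F)$. The next theorem is due to Taelman, building on work of Nygaard and Yu.

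\begin{theorem}\label{taelman}
\begin{itemize}
\item[\rm(1)] The cohomology $H^2(-,\Z)$ of the complex fiber of the canonical lift defines a fully faithful functor from the groupoid of ordinary K3 surfaces $X/\F_q$ to that of triples. Here $F$ corresponds to Frobenius, $\NS(M,F)=\NS(\Xbar)$, and $\K$ is the ample cone. Passing to $\F_{q^r}$ replaces $F$ by $F^r$.
\item[\rm(2)] For every triple there is a K3 surface $Y/K$ with complex multiplication, whose complex fiber has Hodge structure $M$ and ample cone $\K$. For $\ell\neq p$ the Galois module $M_\ell$ is unramified with Frobenius $F$, and the $M^s(s)$ are unramified Galois modules. If $Y$ has potentially good reduction, then it is the generic fiber of the canonical lift of an ordinary K3 surface over $\F_q$ with the given triple.
\end{itemize}
\end{theorem}
\begin{proof}
See [Ta], Thm.~B and its proof. The semistable reduction hypothesis $(\star)$ of that theorem is applied only to $Y$, and it holds if $Y$ has potentially good reduction. The positivity condition (c) is implicit in [Ta]; compare [BrT], section 2.
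\end{proof}

The following proposition adapts a well-known analysis of complex K3 surfaces of Picard number two, see [GLP].

\begin{proposition}\label{aut}
Let $X/\F_q$ be an ordinary K3 surface such that $N=\NS(\Xbar)$ has rank $2$. Suppose that $N$ has no vector of square $2$ and that no prime $r\leq19$ annihilates $N^\vee/N$.
\begin{itemize}
\item[\rm(1)] If $N$ has a vector of square $-2$, then $\Aut\Xbar=\{1\}$.
\item[\rm(2)] If $N$ has no nonzero vector of square $0$ or $-2$, then $\Aut\Xbar\cong\Z$.
\end{itemize}
\end{proposition}
\begin{proof}
By Theorem \ref{taelman}, $\Aut\Xbar$ is the group of isometries of $M$ that preserve $\K$ and commute with a power of $F$. They respect the Hodge structure. Put $T=N^\perp$. The Hodge endomorphisms of $T_\Q$ form a field, and the Hodge isometries of $T$ form a finite group, see [Hu], section 3.3.

Suppose that $\sigma\in\Aut\Xbar$ has prime order $r$. If $\sigma$ is trivial on $N$, then $1+\sigma+\dots+\sigma^{r-1}=0$ on $T$. Hence $r-1\leq20$, and $r$ annihilates $T^\vee/T\cong N^\vee/N$, which is excluded. Otherwise $\sigma$ is a reflection on $N$ that fixes an ample class, and it is $\pm1$ on $T$. So $\pm\sigma$ is the reflection of $M$ in a primitive vector $v\in N$, and $v^2=\pm2$ because $M$ is unimodular. The value $2$ is excluded, and for $v^2=-2$ the fixed ample class would be orthogonal to $v$, which is impossible.

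Thus $\Aut\Xbar$ is torsion free. It therefore embeds in the group $\mathrm{SO}^+(N)$ of isometries of determinant $1$ that preserve the positive cone. This group is trivial or infinite cyclic. In case (1), every automorphism fixes a rational boundary ray of $\K$ pointwise, so it is trivial. In case (2), $\K$ is the whole positive cone, and $\mathrm{SO}^+(N)$ is infinite by the theory of Pell's equation. A subgroup of finite index acts trivially on $N^\vee/N$, and it extends to $M$ by the identity on $T$.
\end{proof}

For $D>8$ with $D\equiv0,1\pmod4$, let $N_D$ be the lattice with Gram matrix
$$
\begin{pmatrix}-2&n\\ n&(D-n^2)/2\end{pmatrix},\qquad n\equiv D\pmod 2 .
$$
It has determinant $-D$, and its isometry class does not depend on $n$. A \emph{datum of discriminant $D$} consists of a pair $(M,F)$ and a vector $H\in\NS(M,F)$ with $H^2=4$, such that $\NS(M,F)$ is isometric to $N_D$ and $F$ acts on it as $q$. Every sublattice of rank two has determinant divisible by $D>8$, so
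\begin{equation}\label{sd}
(v^2,v\cdot H)\notin\{(-2,0),(0,1),(0,2)\}\qquad\text{for all }v\in\NS(M,F).
\end{equation}
In particular $H$ lies in a chamber, and the datum determines a triple. We call the datum \emph{realized} if it comes from an ordinary smooth quartic over $\F_q$ with its hyperplane class. Data are always counted up to isomorphism.

The lattice $N_{4d}=\langle-2\rangle\oplus\langle2d\rangle$ has a vector of square $4$ exactly when $x^2-dy^2=-2$ is solvable. This forbids half of all primes from dividing $d$, and that restriction is the source of the factor $1/\sqrt{\log q}$.

We will use two analytic lemmas, both of a standard kind.

\begin{lemma}\label{mult}
Let $0\leq w_\ell\leq1/\ell$, and put $w_m=\prod_{\ell\mid m}w_\ell$ for squarefree $m$ and $w_m=0$ otherwise. Then $\sum_{m\leq z}w_m\asymp\prod_{\ell\leq z}(1+w_\ell)$ for $z\geq1$.
\end{lemma}
\begin{proof}
The upper bound is clear, and we may assume that $z$ is large. Weight the divisors $m$ of $\prod_{\ell\leq\sqrt z}\ell$ by $w_m$. The mean of $\log m$ is at most $\frac12\log z+O(1)$, so those with $m\leq z$ carry at least a third of the weight. The primes in $(\sqrt z,z]$ contribute a bounded factor to the product.
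\end{proof}

\begin{lemma}\label{Lfun}
Let $\chi$ be the character of a quadratic extension $E/E_0$ of number fields with $[E:\Q]\leq20$. Let $a(\ell)$ be the sum of $\chi$ over the primes of $E_0$ of norm $\ell$. Suppose that $y\geq2$ and $|d_E|\leq y^c$.
\begin{itemize}
\item[\rm(1)] We have $\sum_{y<\ell\leq z}a(\ell)/\ell\leq O_c(1)$ for all $z\geq y$.
\item[\rm(2)] If $E$ is a CM field with maximal real subfield $E_0$ and with no imaginary quadratic subfield, then $\log L(1,\chi)=\sum_{\ell\leq y}a(\ell)/\ell+O_c(1)$.
\end{itemize}
\end{lemma}
\begin{proof}
Put $s_y=1+1/\log y$. Mertens' estimates give $\log L(s_y,\chi)=\sum_{\ell\leq y}a(\ell)/\ell+O(1)$, and likewise for $z$. For $1\leq s\leq s_y$, the Hadamard factorization gives
$$
\frac{L'}{L}(s,\chi)=Z(s)+O_c(\log y),\qquad Z(s)=\sum_\rho\operatorname{Re}\frac1{s-\rho}\geq0,
$$
where $\rho$ runs over the nontrivial zeros. Integrating from $s_z$ to $s_y$ proves (1). Under the hypothesis of (2), Stark showed that $|1-\rho|\gg1/\log|d_E|$ for all $\rho$, see [St], Lemmas 3 and 9. Hence $|s_y-\rho|\ll_c|s-\rho|$, and so $Z(s)\ll_cZ(s_y)$. The Euler product gives $Z(s_y)\ll_c\log y$. Now integrate from $1$ to $s_y$.
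\end{proof}

\section{Sieving quartic surfaces}\label{sieve}

Let $X/\F_q$ be a smooth quartic and $\ell\nmid2p$. The orthogonal complement $V_\ell$ of the hyperplane class in $H^2(\Xbar,\mu_\ell)$ is a nondegenerate quadratic space of dimension $21$. Let $\phi_\ell\in\mathrm O(V_\ell)$ be Frobenius. Let $\Omega(V_\ell)\subset\mathrm{SO}(V_\ell)$ be the kernel of the spinor norm, which is a perfect group.

Fix an even integer $e>0$ divisible by the order of every torsion element of $\mathrm{GL}_{22}(\Z)$. Consider the $g\in\mathrm O(V_\ell)$ for which $\ker(g^e-1)$ is a line $\F_\ell v$ and $\Tr g$ is not congruent to an integer in $[-21,21]$. Let $\Sigma^0_\ell$ consist of those with $v^2=0$, and $\Sigma^1_\ell$ of those for which $-v^2$ is a nonsquare. Below, $\ell_0\geq19$ is a sufficiently large absolute constant.

\begin{lemma}\label{density}
For $\ell>\ell_0$, each of $\Sigma^0_\ell$ and $\Sigma_\ell^1$ has density at least $1/\ell-c_0/\ell^2$ in every coset of $\Omega(V_\ell)$ in $\mathrm O(V_\ell)$, for an absolute constant $c_0>0$.
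\end{lemma}
\begin{proof}
Both sets are stable under $g\mapsto-g$, so it suffices to treat the cosets in $\mathrm{SO}(V_\ell)$. The stabilizer $G_v$ of a nonzero vector $v$ is a connected algebraic group, and the spinor norm is surjective on $G_v(\F_\ell)$.

The condition $\ker(g^e-1)=\langle v\rangle$ defines a nonempty open subset of $G_v$. Indeed, if $v^2\neq0$, it holds for a general element of $G_v=\mathrm{SO}_{20}$. If $v^2=0$, it holds for the sum of a regular unipotent element of $\mathrm{SO}_3$ fixing $v$ and a general element of $\mathrm{SO}_{18}$. Moreover, the trace is not constant on $G_v$. All equations involved have bounded degree, so both conditions hold on a proportion $1-O(1/\ell)$ of $G_v(\F_\ell)$.

The lines of either type form a single orbit, and different lines contribute disjoint sets. The index of $G_v(\F_\ell)$ in the stabilizer of the line is $\ell-1$ if $v^2=0$, and $2$ otherwise. The densities are therefore at least $(1-O(1/\ell))/(\ell-1)$ and $\frac12-O(1/\ell)$.
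\end{proof}

The next lemma removes all ramification, including the wild ramification in characteristic $2$. The double cover that it uses was studied by Saito [Sa].

\begin{lemma}\label{pencil}
Let $\Lambda\cong\P^1$ be a Lefschetz pencil of quartics over $\F_q$. There are double covers $C,C'\to\Lambda$ by smooth projective geometrically connected curves of genus $53$ with the following properties. Every smooth member in $\Lambda(\F_q)$ lifts to $C(\F_q)$ or $C'(\F_q)$. The local systems $V_\ell$ extend over both curves. On each curve, the joint geometric monodromy group for any finite set of primes $\ell>\ell_0$, $\ell\neq p$, contains $\prod_\ell\Omega(V_\ell)$.
\end{lemma}
\begin{proof}
Lift the pencil to $W=W(\F_q)$. For an auxiliary prime $\ell_1\neq p$, the determinant of $H^2(-,\Z_{\ell_1}(1))$ defines an \'etale double cover of the locus of smooth members. Let $\mathcal C$ be the normalization of $\P^1_W$ in this cover.

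Let $R$ be the strict henselization of $\P^1_W$ at a singular member of $\Lambda$. \'Etale locally at the singular point, the family is given by
$$
xy+z^2+az+b=0
$$
with $a,b$ in the maximal ideal of $R$, see [SGA7], XV, 1.3.2. The total space of $\Lambda$ is smooth, so $b$ is a uniformizer of $R/p$. It follows that the pencil over $K$ is also Lefschetz, and that $R'=R[z]/(z^2+az+b)$ and $R'/p$ are regular. Over $R$, the singular members are given by $a^2-4b=0$, and $a^2-4b$ is nonzero modulo $p$.

Among the primes of $R$ of height one, $R'$ ramifies exactly at those containing $a^2-4b$. The same holds for $\mathcal C$, because the Picard--Lefschetz transformations are reflections. These primes have residue characteristic $0$. The product of the two quadratic characters is thus unramified in codimension one, so it is trivial by purity. Hence $\mathcal C_R=\operatorname{Spec}R'$, and $\mathcal C$ is smooth over $W$. Its generic fiber has $4\cdot3^3=108$ branch points, so the genus is $53$. As reflections have order two, each $V_\ell$ is unramified in codimension one on $\mathcal C$, and it extends by purity.

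By Zariski's theorem, the pencil over $\C$ has the same monodromy as the universal family of quartics. This group has finite index in the orthogonal group of the primitive lattice [Be]. By strong approximation its image contains $\prod_\ell\Omega(V_\ell)$ if all $\ell$ exceed an absolute constant. The product is perfect, so this remains true on $\mathcal C_{\Kbar}$. By specialization of fundamental groups it is true on the special fiber $C$. Let $C'$ be the quadratic twist of $C$.
\end{proof}

\begin{proposition}\label{sift}
Let $i\in\{0,1\}$, and let $\mathcal L$ be the set of primes $\ell>\ell_0$, $\ell\neq p$, in two given odd classes modulo $8$. The proportion of smooth quartics over $\F_q$ with $\phi_\ell\notin\Sigma^i_\ell$ for all $\ell\in\mathcal L$ is $O(1/\sqrt{\log q})$.
\end{proposition}
\begin{proof}
The Lefschetz pencils form a constructible subset of the Grassmannian over $\Z$ that is dense in every fiber, see [SGA7], XVII, 2.5. So all but a proportion $O(1/q)$ of the pencils over $\F_q$ are Lefschetz. Every quartic lies on the same number of pencils. It therefore suffices to show that a curve $C$ or $C'$ as in Lemma \ref{pencil} has $O(q/\sqrt{\log q})$ rational points with the stated property. Let $n$ be their number.

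For $\ell\in\mathcal L$ put $w_\ell=1/\ell-c_0/\ell^2$. Define a class function $\psi_\ell$ on $\mathrm O(V_\ell)$ as follows. On a coset of $\Omega(V_\ell)$ in which $\Sigma^i_\ell$ has density $\delta$, it equals $1-1/\delta$ on $\Sigma^i_\ell$ and $1$ elsewhere. On each coset it has mean $0$ and mean square at most $1/w_\ell$, and $|w_\ell\psi_\ell|\leq1$. Let $m$ run over the squarefree products of primes in $\mathcal L$ with $m\leq z=q^{1/2000}$, and put
$$
\psi_m=\prod_{\ell\mid m}\psi_\ell(\phi_\ell),\qquad\Psi=\sum_mw_m\psi_m,\qquad G=\sum_mw_m .
$$
At each of our $n$ points we have $\Psi=G$.

The function $\psi_m\psi_{m'}$ is defined on the Galois group of an \'etale cover of degree at most $(mm')^{441}\leq z^{882}$. By Lemma \ref{pencil}, the Frobenius coset of the geometric monodromy group is a union of cosets of $\prod_{\ell\mid mm'}\Omega(V_\ell)$. So the mean of $\psi_m\psi_{m'}$ on it is $0$ for $m\neq m'$, and at most $1/w_m$ for $m=m'$. The twists of the geometric cover have genus $O(z^{882})$. Applying Weil's bound to them and summing $\Psi^2$ over all rational points, we obtain
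$$
nG^2\leq qG+O(z^{884}\sqrt q).
$$
Lemma \ref{mult} gives $G\gg\sqrt{\log q}$, and the proposition follows.
\end{proof}

\section{Examples with a given Frobenius polynomial}\label{poly}

Call $f\in\Z[x]$ \emph{admissible for $D$} if it is irreducible of degree $10$ with all roots in $(-2,2)$, its leading coefficient is $q$, its coefficient of $x^9$ is prime to $p$, and
$$
f(2)=D,\qquad f(-2)=n^2\quad\text{for an integer }n>0.
$$
Let $\beta$ be a root of $f$ and let $\alpha+\alpha^{-1}=\beta$. Then $E=\Q(\alpha)$ is a CM field of degree $20$ with maximal real subfield $E_0=\Q(\beta)$, and $S(t)=t^{10}f(t+t^{-1})$ is irreducible. By its Newton polygon, $S$ has a root $\lambda\in q\Z_p^\times$, the root $\lambda^{-1}$, and $18$ roots that are $p$-adic units. In particular $\alpha$ is not a root of unity.

The matrix in the next lemma is modeled on Seifert matrices with a prescribed Alexander polynomial, compare [Le].

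\begin{lemma}\label{seifert}
Let $f$ be admissible for $D$, and let $U$ be the hyperbolic plane. For $T=U^{9}\oplus N_D(-1)$ there is an isometry $A$ of $T_\Q$ with characteristic polynomial $S/q$ and the following properties.
\begin{itemize}
\item[\rm(1)] For $\ell\neq p$, it preserves $T_\ell$ and acts trivially on $T_\ell^\vee/T_\ell$.
\item[\rm(2)] For $\ell\nmid pn$, the $\Z_\ell[A]$-module $T_\ell$ is free of rank one.
\item[\rm(3)] We have $T_p=T'\perp T''$, where $T'$ is unimodular with a basis $v_+,v_-$ such that $Av_\pm=\lambda^{\pm1}v_\pm$, and $A$ preserves $T''$ and acts trivially on its discriminant group.
\end{itemize}
\end{lemma}
\begin{proof}
Write $f(x)=n^2-u\,r(u)$ with $u=x+2$ and $r(u)=\sum_{i=0}^9r_iu^i$. Define a bilinear form $B$ on a basis $e_0,e_0',\dots,e_9,e_9'$ of $\Z^{20}$ by
\begin{gather*}
B(e_i,e_i)=r_i\quad(i\geq0),\qquad B(e_0,e_0')=n,\qquad B(e_0',e_0')=1,\\
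B(e_i,e_i')=B(e_i',e_{i-1})=B(e_{i-1},e_i')=1\quad(i\geq1),
\end{gather*}
all other entries being zero. Put $x=t+t^{-1}$, so that $u=(t+1)^2/t$. In the matrix $tB+B^\top$ we eliminate the blocks on $e_i,e_i'$ for $i=9,\dots,1$ in turn. Each has the form $\left(\begin{smallmatrix}\gamma&t\\1&0\end{smallmatrix}\right)$, which is invertible over $\Z[t^{\pm1}]$. Eliminating it adds $u\gamma$ to the entry at $(e_{i-1},e_{i-1})$. We are left with
\begin{equation}\label{two}
\begin{pmatrix}(t+1)r(u)&nt\\ n&t+1\end{pmatrix}.
\end{equation}
Hence $\det(tB+B^\top)=(-t)^9(-tf(x))=S(t)$, and in particular $\det B=q$. For $t=1$ the elimination splits off nine hyperbolic planes, and \eqref{two} becomes a Gram matrix of $N_D(-1)$. So we may identify $T$ with $(\Z^{20},B+B^\top)$.

Put $A=-B^{-1}B^\top$. Then $A^\top BA=B$ and $t-A=B^{-1}(tB+B^\top)$. Thus $A$ is an isometry with characteristic polynomial $S/q$, and $(1-A)T^\vee=B^{-1}\Z^{20}$. This proves (1). For $\ell\neq p$, the $\Z_\ell[t^{\pm1}]$-module $T_\ell$ is the cokernel of \eqref{two}. It is cyclic if $n$ is a unit, which proves (2).

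The matrices $qA$ and $qA^{-1}$ are integral, and each has exactly one eigenvalue that is a $p$-adic unit. The $p$-adic limits of their $k!$-th powers are integral projectors onto the eigenlines of $A$ for $\lambda^{-1}$ and $\lambda$. Hence $T_p=\Z_pv_+\oplus\Z_pv_-\oplus T''$. Since $B$ is $A$-invariant, $T'=\Z_pv_+\oplus\Z_pv_-$ and $T''$ are $B$-orthogonal on both sides, and $B(v_\pm,v_\pm)=0$. Put $b=B(v_-,v_+)$. The identity $B(y,x)=-B(x,Ay)$ gives $B(v_+,v_-)=-\lambda b$, so $B|_{T'}$ has determinant $\lambda b^2$. As $\det B=q$, both $b$ and $\det B|_{T''}$ are units. Thus $v_+\cdot v_-=(1-\lambda)b$ is a unit, and the argument for (1) applies to $T''$.
\end{proof}

We now correct the signature by twisting, as in [GM] and [BaT], and glue, as in [BrT]. Let $\T$ be the torus over $\Q$ of elements $b\in E$ with $b\bar b=1$.

\begin{proposition}\label{construct}
Let $f$ be admissible for $D$, and suppose that $N_D$ has a vector $H$ of square $4$. Let $E$ act on $T_\Q$ by $\alpha\mapsto A$. Let $J=\prod_\ell J_\ell\subset\T(\A_f)$ be the group of elements that preserve $T$ and act trivially on $T^\vee/T$, and put
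$$
h(f)=\#\bigl(\T(\Q)\backslash\T(\A_f)/J\bigr).
$$
There are at least $h(f)/2$ data of discriminant $D$ for which $F/q$ has characteristic polynomial $(t-1)^2S(t)/q$.
\end{proposition}
\begin{proof}
Identify $T_\Q$ with $E$. Its form is $\Tr_{E/\Q}(\xi x\bar y)$ for some $\xi\in E_0^\times$. The signature is $(10,10)$, so $\xi$ is positive at five real places. Let $v_0$ be the real place $\beta\mapsto\iota(\lambda+\lambda^{-1})$. To make $\xi$ positive at $v_0$ only, we must change four or six signs. This number is even, so by class field theory there is an $\eta\in E_0^\times$ that is negative at exactly these places and is a local norm from $E$ at every finite place. Choose a finite id\`ele $a$ of $E$ with $a\bar a=\eta^{-1}$.

The discriminant forms of $N_D$ and $T$ are opposite. Gluing gives an even unimodular lattice $M_0\supset N_D\oplus T$ in which both summands are primitive. For $b\in\T(\A_f)$ consider the lattice
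$$
M(b)=(1\oplus ab)M_0\subset (N_D)_\Q\oplus E,
$$
where $E$ now carries the form $\Tr(\eta\xi x\bar y)$, and put $F=q(1\oplus\alpha)$. At each prime, $1\oplus ab$ is an isometry from $M_0$ to $M(b)$ that commutes with $F$. So $M(b)$ is even and unimodular, and by Lemma \ref{seifert} it is $F$-stable and satisfies (a) and (b). It has signature $(3,19)$ and satisfies (c) by the choice of $\eta$. We have $\NS(M(b),F)=N_D$, so $(M(b),F,H)$ is a datum.

An isomorphism between two of these data that is the identity on $N_D$ is given by an element of $\T(\Q)$. The stabilizer of $M(b)$ in $\T(\A_f)$ is $J$. So there are $h(f)$ classes under such isomorphisms. Finally, at most two isometries of $N_D$ fix $H$.
\end{proof}

Let $\Delta$ be the discriminant of $f$, and $\chi$ the character of $E/E_0$. For an integer $m$ we write $m_\ell$ for the largest power of $\ell$ dividing $m$, and we put $\Delta'=\prod_{\ell\mid2pn}\Delta_\ell$. Note that
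\begin{equation}\label{norm}
E=E_0(\delta),\qquad\delta=\alpha-\alpha^{-1},\qquad\delta^2=\beta^2-4,\qquad N_{E_0/\Q}(\delta^2)=Dn^2/q^2 .
\end{equation}

\begin{proposition}\label{classno}
If $D=4d$ with $d$ squarefree, then
$$
h(f)\gg\sqrt{D\Delta/\Delta'}\;L(1,\chi)\prod_{\ell\mid\Delta}(1-1/\ell)^{20}.
$$
\end{proposition}
\begin{proof}
Let $\O$ and $\O_0$ be the rings of integers of $E$ and $E_0$. A superscript $1$ denotes the elements with $b\bar b=1$. Put $\mathfrak d=|d_E|/d_{E_0}$. Let $t_\ell$ be the number of primes of $E_0$ above $\ell$ that ramify in $E$, and put $t=\sum t_\ell$.

By [Shy], the class number of $\T$ for the maximal compact subgroup $\prod\O_\ell^1$ is $h_E/(2^{t-1}Qh_{E_0})$, where $Q$ is Hasse's unit index. The analytic class number formula gives $h_E/h_{E_0}=Qw(2\pi)^{-10}\sqrt{\mathfrak d}\,L(1,\chi)$, where $w$ is the number of roots of unity in $E$. Passing to $J$ multiplies the class number by at least $w^{-1}\prod[\O^1_\ell:J_\ell]$. Therefore
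$$
h(f)\gg\sqrt{D\Delta}\,L(1,\chi)\prod_\ell\gamma_\ell,\qquad
\gamma_\ell=[\O_\ell^1:J_\ell]\,2^{-t_\ell}\sqrt{\mathfrak d_\ell/(D\Delta)_\ell}.
$$

We always have $\mathfrak d_\ell\geq\ell^{t_\ell}$. If $\ell\mid D$ is odd, then $-1\notin J_\ell$, and $t_\ell\geq1$ because the norm in \eqref{norm} has odd valuation. Hence $\gamma_\ell\geq\Delta_\ell^{-1/2}$ for all $\ell\geq5$, and $\gamma_\ell\gg\Delta_\ell^{-1/2}$ for $\ell=2,3$. It remains to prove that $\gamma_\ell\geq(1-1/\ell)^{20}$ for $\ell\nmid2pn$.

For such $\ell$ put $R_0=\Z_\ell[\beta]$ and $R=\Z_\ell[\alpha]=R_0\oplus R_0\delta$, and write $\O_\ell=\O_{0,\ell}\oplus\O_{0,\ell}\delta'$ with $\bar\delta'=-\delta'$. Lemma \ref{seifert}(2) gives $J_\ell\subset R^1$. The map $R^1\to(R/\ell)^1$ is surjective by Hensel's lemma, and the logarithm identifies its kernel with $\ell R_0\delta$. The same holds for $\O_\ell$, so
$$
[\O_\ell^1:R^1]=[\O_{0,\ell}\delta':R_0\delta]\cdot\frac{\#(\O/\ell)^1}{\#(R/\ell)^1}.
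$$
Up to units, the trace form has discriminant $\mathfrak d$ on $\O_{0,\ell}\delta'$ and $D\Delta$ on $R_0\delta$. So the first factor equals $\sqrt{(D\Delta)_\ell/\mathfrak d_\ell}$.

The number $\#(R/\ell)^1$ counts the points of the smooth conic $x^2-\delta^2y^2=1$ over $R_0/\ell$. It is $\ell^{10}$ times a product over the at most ten maximal ideals $\mathfrak m$ of $R_0$. The factor at $\mathfrak m$ is $2$ if $\delta^2\in\mathfrak m$, and $1\pm1/N\mathfrak m$ otherwise. Since $\ell\nmid n$, the factor $2$ occurs only if $\ell\mid D$, and then only for $\mathfrak m=(\ell,\beta-2)$. In that case $[R^1:J_\ell]\geq2$. In the corresponding formula for $\O$, the factor $2$ occurs $t_\ell$ times. Altogether
$$
\gamma_\ell\geq(1-1/\ell)^{10}(1+1/\ell)^{-10}\geq(1-1/\ell)^{20},
$$
as required.
\end{proof}

\section{Examples with a given discriminant}\label{disc}

Let $P_j\in\Z[x]$ be defined by $P_j(2\cos\theta)=2\cos j\theta$. At the eleven points $x_j=2\cos(j\pi/10)$, $0\leq j\leq10$, the even polynomial $P_{10}-2$ takes the values $0$ and $-4$ alternately.

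\begin{remark}\label{irred}
Suppose that $f$ satisfies all conditions for admissibility but is reducible. Since $f$ has degree $9$ modulo $p$, one of its nonconstant factors in $\Z[x]$ is monic. By Kronecker's theorem, $f$ then has a root $\zeta+\zeta^{-1}\neq\pm2$, where $\zeta$ is a root of unity of degree at most $20$.
\end{remark}

\begin{proposition}\label{count}
Let $q$ be sufficiently large, and let $D=4d$ with $d\equiv2\pmod4$ squarefree and $q/2<D\leq q$. Then there are $\gg q^{17/2}$ polynomials $f$, admissible for $D$, with $h(f)\gg q^{19/2}$.
\end{proposition}
\begin{proof}
Choose uniformly at random a positive integer $n\equiv2\pmod4$ with $D/2\leq n^2\leq D$ and a polynomial $g=\sum_{i=0}^7g_ix^i\in\Z[x]$ with $|g_i|\leq q/10^4$. Put
$$
f=q(P_{10}-2)+D+\frac{D-n^2}4(x-2)+(x^2-4)g .
$$
These are $\asymp q^{17/2}$ distinct polynomials, with $f(2)=D$ and $f(-2)=n^2$. On $[-2,2]$, the last two terms together have absolute value at most $3D/4$. So the values $f(x_j)$ alternate in sign and have size $\gg q$. Since $f'\ll q$ on $[-2,2]$, the ten roots of $f$ lie in $(-2,2)$ and are $\gg1$ apart. Hence $\Delta\asymp q^{18}$.

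The coefficient of $x^9$ is $g_7$, which is prime to $p$ with probability at least $\frac12-O(1/q)$. Each of the finitely many numbers in Remark \ref{irred} is a root of $f$ with probability $O(1/q)$, as we see by varying $g_0$. So $f$ is admissible with probability at least $\frac12-O(1/q)$.

For $\ell\nmid2p$ let $b(\ell)$ be the sum of the Legendre symbols $\bigl(\frac{x^2-4}{\ell}\bigr)$ over the roots $x\in\F_\ell$ of $f$. We will show that each of
\begin{equation}\label{three}
\sum_{\ell\mid n\Delta}\frac1\ell,\qquad\Delta',\qquad\Bigl|\sum_{\ell\leq q^{1/4},\ \ell\nmid2p}\frac{b(\ell)}\ell\Bigr|
\end{equation}
is below a suitable absolute constant with probability at least $\frac9{10}$.

First we claim that for fixed $n$ the polynomial $\Delta(g_0,\dots,g_7)$, of degree at most $18$, is nonzero modulo every $\ell$. View $f$ as a binary form of degree $10$ over $\overline\F_\ell$. A multiple root at a given $x\neq\pm2,\infty$ imposes two independent linear conditions on $g$. A multiple root at $\infty$, or at $\pm2$ if $\ell$ is odd, imposes at least one. For $\ell=2$ there is no multiple root at $0$, because $f'(0)\equiv(D-n^2)/4\equiv1$. So a general $g$ gives no multiple root, and the claim follows. By the Schwartz--Zippel bound, for fixed $n$ and $\ell\leq q$ we have $\ell\mid\Delta$ with probability $O(1/\ell)$.

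The probability that $\ell\mid n$ is also $O(1/\ell)$, and only $O(1)$ primes $\ell>q$ divide $\Delta$. So the first quantity in \eqref{three} has bounded mean, and Markov's inequality applies.

For the second quantity, the probability that some $\ell>y$ divides both $pn$ and $\Delta$ is $O(1/y)$. Fix a large $y$ and let $\ell\leq y$. The polynomials over $\Z_\ell$ in eight variables, of degree at most $18$ and nonzero modulo $\ell$, form a compact set. By Dini's theorem, the measure of the subset of $\Z_\ell^8$ on which such a polynomial is divisible by $\ell^k$ tends to $0$ uniformly as $k\to\infty$. For a large fixed $k$ and all large $q$, it is therefore as unlikely as we wish that $\ell^k\mid\Delta$ for some $\ell\leq y$.

For the third quantity, fix $n,g_1,\dots,g_7$. Then $b(\ell)$ is bounded by $10$ and depends only on $g_0$ modulo $\ell$. Each $x\neq\pm2$ is a root of $f$ for exactly one class of $g_0$. So the mean of $b(\ell)$ over all classes is $\frac1\ell\sum_x\bigl(\frac{x^2-4}\ell\bigr)=-1/\ell$. For $\ell\neq\ell'$, the expectation of $b(\ell)b(\ell')$ is thus $1/(\ell\ell')+O(\ell\ell'/q)$. It follows that the third quantity has bounded mean square.

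With probability at least $\frac15-O(1/q)$, then, $f$ is admissible and all three quantities are bounded. Take such an $f$. If $E$ contained an imaginary quadratic field, then $\delta^2$ would be a rational multiple of a square in $E_0$. Its norm would be a square, contrary to \eqref{norm}. We also have $\log|d_E|\ll\log q$, since $q\alpha$ is an algebraic integer whose conjugates have absolute value $q$. So Lemma \ref{Lfun}(2) applies with $y=q^{1/4}$. For $\ell\nmid2pn\Delta$ we have $a(\ell)=b(\ell)$; a root $x=2$ corresponds to a ramified prime because $\ell^2\nmid D$. Hence $L(1,\chi)\gg1$, and Proposition \ref{classno} gives $h(f)\gg\sqrt{D\Delta}\gg q^{19/2}$.
\end{proof}

For the small fields one polynomial will suffice.

\begin{lemma}\label{nine}
For $q=p\geq7$, the polynomial $f=p(P_{10}-2)+9+P_9-P_7$ is admissible for $D=9$.
\end{lemma}
\begin{proof}
We have $f(\pm2)=9$, and the coefficient of $x^9$ is $1$. On $[-2,2]$ we have $5\leq9+P_9-P_7\leq13$, so the signs of the $f(x_j)$ alternate. If $f$ is reducible, then it has a root $\beta=\zeta+\zeta^{-1}$ as in Remark \ref{irred}. All conjugates of the algebraic integer $2-P_{10}(\beta)$ lie in $[5/p,13/p]\subset(0,2)$, so it equals $1$. Thus $\zeta^{10}$ has order $6$. The order of $\zeta$ is then divisible by $4$, so $-\beta$ is conjugate to $\beta$. This gives $0=f(\beta)+f(-\beta)=2(9-p)$, a contradiction.
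\end{proof}

It remains to pass from data to surfaces.

\begin{proposition}\label{realize}
If $p\geq5$, then every datum is realized. If $p\leq3$, then the number of data over $\F_q$ that are not realized, for all discriminants together, is $O(q^{18})$.
\end{proposition}
\begin{proof}
Let $Y/K$ be the surface attached to a datum by Theorem \ref{taelman}(2). For $p\geq5$, Bragg and Yang proved that a K3 surface has potentially good reduction if it has a line bundle of degree prime to $p$, unramified $\ell$-adic cohomology, and ordinary crystalline $p$-adic cohomology, see [BY], section 1.1. This applies to $Y$, so the triple comes from a surface $X/\F_q$. The class $H$ is ample and Galois invariant, hence defined over $\F_q$. By \eqref{sd} and Saint-Donat's criterion [SD], it embeds $X$ as a quartic.

Now let $p\leq3$. Let $L$ be the primitive lattice $H^\perp\subset M$ with its sign reversed. It has signature $(19,2)$ and no proper even overlattice. We use the following facts about the Kuga--Satake construction.
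\begin{itemize}
\item[(i)] The GSpin Shimura variety of $L$ has a flat normal model $\Sh$, a stack over $\Z_{(p)}$ that is finite over a moduli stack of polarized abelian varieties. Its special fiber, of dimension $19$, is geometrically connected and geometrically normal ([AGHM], section 4.4). At a point $x$ in characteristic $0$, the $p$-adic Tate module of the abelian variety $A_x$ is a module over the Clifford algebra of $L_p$, and Galois acts on it through $\mathrm{GSpin}(L_p)$.
\item[(ii)] Call a polarized K3 surface oriented if the determinant of its primitive cohomology is trivialized. On isomorphism classes, the period map is a Galois equivariant injection from oriented polarized K3 surfaces of degree $4$ over $\Kbar$ to $\Sh(\Kbar)$. It identifies the primitive part of $H^2(-,\Z_p(1))$ with $L_p$ ([MP], section 5).
\item[(iii)] On a finite \'etale cover of the moduli stack of smooth quartics over $\Z_{(p)}$, the period map extends to an \'etale morphism to $\Sh$. See [MP], section 5, for $p=3$, and [KM], Appendix A, together with [IIK] for $p=2$. Normalizing the target used there makes no difference, because the source is smooth.
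\end{itemize}
Let $Z$ be the complement, in the special fiber of $\Sh$, of the open image in (iii). By (i) we have $\dim Z\leq18$, so the coarse space of $Z$ has $O(q^{18})$ points over $\F_q$.

For a datum we have $\det(F/q)=1$. The determinant character of $H^2(-,\Z_\ell(1))$ is independent of $\ell$ [Sa], so $(Y,H)$ has a Galois invariant orientation. Its period point $x\in\Sh(\Kbar)$ thus has a Galois invariant isomorphism class. Since $A_x$ has complex multiplication, $x$ extends to an integral point over a finite extension of $K$. Its reduction $\bar x$ defines an $\F_q$-point of the coarse space.

Suppose that $\bar x\notin Z$. By (ii), (iii) and Hensel's lemma, $(Y,H)$ has a smooth quartic model over the integers of a finite extension of $K$. So Theorem \ref{taelman}(2) provides a surface $X/\F_q$. Its canonical lift is a second smooth polarized model of $(Y,H)$, and the two models become isomorphic by the theorem of Matsusaka and Mumford [MM]. Hence $H$ is very ample on $X$, and the datum is realized.

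It now suffices to show that each $\bar x$ arises from $O(1)$ data. Inertia acts on $L_p$ through the special orthogonal group of the hyperbolic plane $M^0\oplus M^2$. So it acts on the Tate module of $A_x$ through the even Clifford algebra of this plane, which is $\Z_p\times\Z_p$. The Tate module is therefore a direct sum of inertia-stable modules of rank one. By Tate's full faithfulness theorem, over a complete base with residue field $\overline\F_p$ the $p$-divisible group of $A_x$ is a product of groups of height one. Thus $A_{\bar x}$ is ordinary and $A_x$ is its Serre--Tate canonical lift.

So $\bar x$ determines the polarized abelian variety $A_x$, and by (i) it leaves $O(1)$ possibilities for $x$. The point $x$ determines $M$, $H$ and the Hodge structure, hence also the $M^s$. If $F$ and $F'$ both complete these to a datum, then $F^{-1}F'$ preserves $M_\ell$ for all $\ell$, including $p$. It is therefore a Hodge isometry of $M$ that is trivial on the N\'eron--Severi lattice. Such an isometry is a root of unity in a field of degree at most $20$, so there are $O(1)$ possibilities.
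\end{proof}

\section{The equation $x^2-dy^2=-2$}\label{pell}

Milovic [Mi] showed that for $\asymp Z/\sqrt{\log Z}$ squarefree $d\leq Z$ one of the two equations $x^2-dy^2=\pm2$ is solvable. We need the negative sign, and give a direct proof with R\'edei matrices.

\begin{proposition}\label{pellcount}
For large $Z$ there are $\gg Z/\sqrt{\log Z}$ squarefree integers $d\equiv6\pmod{16}$ in $(Z/2,Z]$ for which $x^2-dy^2=-2$ has an integral solution.
\end{proposition}

Let $\D$ be the set of squarefree positive integers all of whose prime factors are $1$ or $3$ modulo $8$. Note that $-2$ is a square modulo every element of $\D$. The following criterion is classical.

\begin{lemma}\label{descent}
Let $m\in\D$ with $m\equiv3\pmod8$. Suppose that there is no factorization $m=ab$ with $a,b>1$ in which each factor is a square modulo the other. Then $x^2-2my^2=-2$ has an integral solution.
\end{lemma}
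\begin{proof}
Take the least positive solution of $t^2-2ms^2=1$. Then $t$ is odd, and the coprime integers $(t+1)/2$ and $(t-1)/2$ equal $ax^2$ and $b'y^2$ with $ab'=2m$. So $ax^2-b'y^2=1$, and $a\neq1$ by minimality. If $a$ is even, reduction modulo $8$ forces $a/2\equiv b'\equiv1$, contrary to $m\equiv3$. Hence $b'=2b$ with $ab=m$, and each of $a,b$ is a square modulo the other. Thus $b=1$, and $(2y)^2-2mx^2=-2$.
\end{proof}

For $m=\ell_1\cdots\ell_k\in\D$, let $R(m)$ be the $k\times k$ matrix over $\F_2$ with zero diagonal whose entry $(i,j)$, for $i\neq j$, is $0$ exactly when $\ell_j$ is a square modulo $\ell_i$. Let $\theta_j(m)$ be the proportion of $v\in\F_2^k$ for which $R(m)+\diag(v)$ has corank at most $j$. Put
$$
\Theta_j(Y)=\sum_{m\in\D,\ m\leq Y}\theta_j(m)/m .
$$

\begin{lemma}\label{tight}
There is a $j$ such that $\Theta_j(Y)\gg\sqrt{\log Y}$ for all large $Y$.
\end{lemma}
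\begin{proof}
Identify the vectors in $\F_2^k$ with the divisors $a$ of $m$, and let $\nu(a)$ be the number of prime factors of $a$. The mean size of the kernel of $R(m)+\diag(v)$ is $\kappa(m)=\sum2^{-\nu(a)}$, summed over the factorizations $m=ab$ in which $a$ is a square modulo $b$. We have $1-\theta_j(m)\leq2^{-j}\kappa(m)$, and $\sum_{m\in\D,m\leq Y}1/m\gg\sqrt{\log Y}$ by Lemma \ref{mult}. So it suffices to show that $\sum_{m\in\D,m\leq Y}\kappa(m)/m\ll\sqrt{\log Y}$. This sum is at most
$$
\sum_{a\in\D,\ a\leq Y}\frac{2^{-\nu(a)}}a\,\Pi_a(Y),\qquad
\Pi_a(Y)=\prod_{\ell\leq Y,\ \ell\in\D,\ (a/\ell)=1}\Bigl(1+\frac1\ell\Bigr).
$$
The terms with $a<4$ contribute $O(\sqrt{\log Y})$. Let $A\geq4$ be a power of $2$, and let $A\leq a<2A$. Apply Lemma \ref{Lfun}(1) to $\Q(\sqrt{-2})$, $\Q(\sqrt a)$ and $\Q(\sqrt{-2a})$ with $y=\sqrt A$, and then Lemma \ref{mult}. This gives
$$
\Pi_a(Y)\ll\Bigl(\frac{\log Y}{\log A}\Bigr)^{1/4}\Pi_a(\sqrt A)\ll\Bigl(\frac{\log Y}{\log A}\Bigr)^{1/4}\sum_b\frac1b ,
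$$
where $b\leq\sqrt A$ runs over the elements of $\D$ modulo which $a$ is an invertible square. For given $b$, this confines $a$ to $2^{-\nu(b)}\varphi(b)$ reduced classes. By Shiu's bound for multiplicative functions in progressions [Shi], the sum of $2^{-\nu(a)}/a$ over the $a\in\D\cap[A,2A)$ in one such class is $\ll\varphi(b)^{-1}(\log A)^{-3/4}$. Moreover $\sum_{b\in\D,b\leq A}2^{-\nu(b)}/b\ll(\log A)^{1/4}$. So the range $[A,2A)$ contributes $\ll(\log Y)^{1/4}(\log A)^{-3/4}$. Summing over the powers of two $A\leq Y$ gives the required bound.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pellcount}]
We use the Bombieri--Vinogradov theorem in the following form. Let $\psi_m$ be functions on $(\Z/8m\Z)^\times$ with $|\psi_m|\leq1$ and mean $\bar\psi_m$. For $x\geq Y^3$ we have
\begin{equation}\label{bv}
\sum_{m\leq Y}\frac1m\max_{2\leq x'\leq x}\Bigl|\sum_{\ell\leq x',\ \ell\nmid2m}\psi_m(\ell)-\bar\psi_m\operatorname{li}(x')\Bigr|\ll\frac x{(\log x)^3}.
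\end{equation}

We first show that Lemma \ref{tight} holds with $j=0$. Suppose that it holds for some $j\geq1$. For a prime $\ell\equiv1\pmod8$ not dividing $m$, quadratic reciprocity shows that $R(m\ell)$ is $R(m)$ bordered by a column $w$ and its transpose. The vector $w$ is uniformly distributed as $\ell$ runs over the reduced classes modulo $m$. If $R(m)+\diag(v)$ is singular, then at least a quarter of all $w$ lie neither in its row space nor in its column space, and bordering by such a $w$ lowers the corank by one. If it is invertible, then one of the two choices for the new diagonal entry keeps it invertible. So the mean of $\theta_{j-1}(m\ell)$ over the classes of $\ell$ is at least $\theta_j(m)/4$. By \eqref{bv} and partial summation,
$$
\Theta_{j-1}(Y^5)\geq\sum_{m\in\D,\ m\leq Y}\ \sum_{\substack{Y^3<\ell\leq Y^4\\ \ell\equiv1\ (8)}}\frac{\theta_{j-1}(m\ell)}{m\ell}\gg\Theta_j(Y)-O(1).
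$$
Descending induction gives $\Theta_0(Y)\gg\sqrt{\log Y}$.

Now take $m=\ell_1\cdots\ell_k\in\D$ with $m\leq Z^{1/5}$, and a prime $\ell\equiv3m\pmod8$ with $Z/4<m\ell\leq Z/2$. Then $m\ell\in\D$ and $m\ell\equiv3\pmod8$. Put $v_i=0$ if $m\ell/\ell_i$ is a square modulo $\ell_i$, and $v_i=1$ otherwise. If $m\ell=ab$ with $\ell\mid b$ and each factor is a square modulo the other, then $a$ lies in the kernel of $R(m)+\diag(v)$. So when this matrix is invertible, $d=2m\ell$ has the required properties by Lemma \ref{descent}. This happens for a proportion $\theta_0(m)$ of the classes of $\ell$ modulo $m$. Distinct pairs $(m,\ell)$ give distinct $d$. Applying \eqref{bv} to dyadic ranges of $m$, we find that the number of such $d$ is
$$
\gg\frac Z{\log Z}\,\Theta_0(Z^{1/5})-O\Bigl(\frac Z{(\log Z)^2}\Bigr)\gg\frac Z{\sqrt{\log Z}},
$$
as claimed.
\end{proof}

\section{Proof of the main theorems}\label{proofs}

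\begin{proof}[Proof of Theorem \ref{typical}]
Apply Proposition \ref{sift} three times. After discarding a proportion $O(1/\sqrt{\log q})$ of the quartics, we may assume that there are primes $\ell_1\equiv5,7\pmod8$, $\ell_2\equiv3,5\pmod8$ and $\ell_3$, all larger than $19$ and different from $p$, with
$$
\phi_{\ell_1}\in\Sigma^0_{\ell_1},\qquad\phi_{\ell_2}\in\Sigma^0_{\ell_2},\qquad\phi_{\ell_3}\in\Sigma^1_{\ell_3}.
$$

We may also assume that $X$ is ordinary. Indeed, if $q=p$ and $X$ is not ordinary, then $\#X(\F_p)\equiv1\pmod p$. The trace of Frobenius on the primitive part of $H^2(\Xbar,\Q_{\ell_1}(1))$ is then an integer in $[-21,21]$, which is excluded. If $q\neq p$, we use the Hasse invariant of the defining form $\Phi$, which is the coefficient of $(xyzw)^{p-1}$ in $\Phi^{p-1}$. It is a nonzero polynomial of degree $p-1$ in the coefficients of $\Phi$, so it vanishes for a proportion $O(p/q)=O(q^{-1/2})$.

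Now $N=\NS(\Xbar)$ has even rank. For $\ell\in\{\ell_1,\ell_2,\ell_3\}$, the Kummer sequence embeds $N/\ell N$ in $\F_\ell H\perp\ker(\phi_\ell^e-1)$, where $H$ is the hyperplane class. So $N$ has rank $2$, and its form modulo $\ell$ is $4x^2+(v^2)y^2$, where $v$ spans the kernel. Modulo $\ell_1$ this form does not represent $-2$, modulo $\ell_2$ it does not represent $2$, and modulo $\ell_3$ it is anisotropic. Moreover $\ell_1$ divides the order of $N^\vee/N$. Proposition \ref{aut}(2) gives $\Aut\Xbar\cong\Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{eachd}]
The lattice $N_{4d}$ has a vector of square $4$. By Propositions \ref{construct} and \ref{count}, there are $\gg q^{17/2}\cdot q^{19/2}=q^{18}$ data of discriminant $4d$. The lattice has no vector of square $2$, since $x^2-dy^2=-1$ has no solution modulo $8$. Its discriminant group has order $4d$, which is not a prime power. By Proposition \ref{aut}(1), every quartic that realizes one of these data has $\Aut\Xbar=\{1\}$. Up to this point $p$ was arbitrary. For $p\geq5$ all the data are realized, by Proposition \ref{realize}, and nonisomorphic data give projectively inequivalent quartics over $\F_q$.
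\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The upper bound follows from Theorem \ref{typical}. For the lower bound, first let $q$ be large. Proposition \ref{pellcount} with $Z=q/4$ gives $\gg q/\sqrt{\log q}$ integers $d$ as in Theorem \ref{eachd}. By the previous proof they yield $\gg q^{19}/\sqrt{\log q}$ data, in any characteristic. By Proposition \ref{realize}, all but $O(q^{18})$ of these are realized. The resulting quartics have trivial automorphism group and lie in distinct free orbits of $\mathrm{PGL}_4(\F_q)$, a group of order $\gg q^{15}$. This gives $\gg q^{34}/\sqrt{\log q}$ surfaces, out of at most $\#\P^{34}(\F_q)\leq2q^{34}$.

For the finitely many remaining $q$ it suffices to find one example over $\F_p$. For $p\leq5$ we use Theorem \ref{vl}. For $p\geq7$ we use the lattice $N_9$, with form $-2x^2+6xy$. It represents $4$ and $-2$ but not $2$, and its discriminant group is cyclic of order $9$. Lemma \ref{nine} and Proposition \ref{construct} give a datum of discriminant $9$. It is realized by Proposition \ref{realize}, and Proposition \ref{aut}(1) shows that the resulting quartic has $\Aut\Xbar=\{1\}$.
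\end{proof}

\section*{References}
\begingroup\small
\begin{description}\setlength\itemsep{0pt}
\item[{[AKR]}] Abbott, T., Kedlaya, K. and Roe, D., Bounding Picard numbers of surfaces using $p$-adic cohomology, \emph{S\'emin. Congr.} {\bf 21} (2010).
\item[{[AGHM]}] Andreatta, F., Goren, E., Howard, B. and Madapusi Pera, K., Faltings heights of abelian varieties with complex multiplication, \emph{Ann. of Math.} {\bf 187} (2018).
\item[{[BaT]}] Bayer-Fluckiger, E. and Taelman, L., Automorphisms of even unimodular lattices and equivariant Witt groups, \emph{J. Eur. Math. Soc.} {\bf 22} (2020).
\item[{[Be]}] Beauville, A., Le groupe de monodromie des familles universelles d'hypersurfaces et d'intersections compl\`etes, \emph{Lecture Notes in Math.} {\bf 1194} (1986).
\item[{[BY]}] Bragg, D. and Yang, Z., Twisted derived equivalences and isogenies between K3 surfaces in positive characteristic, \emph{Algebra Number Theory} {\bf 17} (2023), {\tt arXiv:2102.01193}.
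\item[{[BrT]}] Brandhorst, S. and Takada, Y., Pointless K3 surfaces over finite fields, {\tt arXiv:2611.06366}.
\item[{[Ch]}] Chavdarov, N., The generic irreducibility of the numerator of the zeta function in a family of curves with large monodromy, \emph{Duke Math. J.} {\bf 87} (1997).
\item[{[GLP]}] Galluzzi, F., Lombardo, G. and Peters, C., Automorphs of indefinite binary quadratic forms and K3-surfaces with Picard number 2, \emph{Rend. Semin. Mat. Univ. Politec. Torino} {\bf 68} (2010).
\item[{[GM]}] Gross, B. and McMullen, C., Automorphisms of even unimodular lattices and unramified Salem numbers, \emph{J. Algebra} {\bf 257} (2002).
\item[{[Hu]}] Huybrechts, D., \emph{Lectures on K3 surfaces}, Cambridge University Press, 2016.
\item[{[IIK]}] Ito, K., Ito, T. and Koshikawa, T., CM liftings of K3 surfaces over finite fields and their applications to the Tate conjecture, \emph{Forum Math. Sigma} {\bf 9} (2021).
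\item[{[KM]}] Kim, W. and Madapusi Pera, K., 2-adic integral canonical models, \emph{Forum Math. Sigma} {\bf 4} (2016); erratum, {\bf 8} (2020).
\item[{[Ko]}] Kowalski, E., The large sieve, monodromy and zeta functions of curves, \emph{J. Reine Angew. Math.} {\bf 601} (2006).
\item[{[Le]}] Levine, J., Knot cobordism groups in codimension two, \emph{Comment. Math. Helv.} {\bf 44} (1969).
\item[{[MP]}] Madapusi Pera, K., The Tate conjecture for K3 surfaces in odd characteristic, \emph{Invent. Math.} {\bf 201} (2015).
\item[{[MM]}] Matsusaka, T. and Mumford, D., Two fundamental theorems on deformations of polarized varieties, \emph{Amer. J. Math.} {\bf 86} (1964).
\item[{[Mi]}] Milovic, D., On Hasse's unit index, {\tt arXiv:2001.07213}.
\item[{[Po]}] Poonen, B., Varieties without extra automorphisms III: hypersurfaces, \emph{Finite Fields Appl.} {\bf 11} (2005).
\item[{[SD]}] Saint-Donat, B., Projective models of K-3 surfaces, \emph{Amer. J. Math.} {\bf 96} (1974).
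\item[{[Sa]}] Saito, T., The discriminant and the determinant of a hypersurface of even dimension, \emph{Math. Res. Lett.} {\bf 19} (2012).
\item[{[SGA7]}] Deligne, P. and Katz, N., \emph{Groupes de monodromie en g\'eom\'etrie alg\'ebrique II}, Lecture Notes in Math. {\bf 340}, Springer, 1973.
\item[{[Shi]}] Shiu, P., A Brun--Titchmarsh theorem for multiplicative functions, \emph{J. Reine Angew. Math.} {\bf 313} (1980).
\item[{[Shy]}] Shyr, J.-M., On some class number relations of algebraic tori, \emph{Michigan Math. J.} {\bf 24} (1977).
\item[{[St]}] Stark, H., Some effective cases of the Brauer--Siegel theorem, \emph{Invent. Math.} {\bf 23} (1974).
\item[{[Ta]}] Taelman, L., Ordinary K3 surfaces over a finite field, \emph{J. Reine Angew. Math.} {\bf 761} (2020), {\tt arXiv:1711.09225}.
\item[{[VL]}] Van Luijk, R., Quartic K3 surfaces without nontrivial automorphisms, {\tt arXiv:math/0511542}.
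\item[{[Vla]}] Vlachos, A., K3 surfaces with finite automorphism group in positive characteristic, {\tt arXiv:2610.35899}.
\end{description}
\endgroup

\end{document}
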